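# Levi degenerate homogeneous pseudoconvex hypersurfaces in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, in every dimension and in terms of nondegenerate data, the locally homogeneous 2-nondegenerate pseudoconvex hypersurfaces with one-dimensional Levi kernel. For Levi kernels of arbitrary dimension we introduce a numerical invariant, show that it takes exactly four values, and give normal forms for the two positive ones.

## 1. Introduction

This paper deals with locally homogeneous real hypersurfaces $M\subset\mathbb C^{n+1}$ whose Levi form is degenerate. The standard example is the tube over the light cone in $\mathbb R^3$. Fels and Kaup [FK] proved that for $n=2$ every 2-nondegenerate $M$ of this kind is locally a tube. Its base is either a linearly homogeneous cone or one isolated surface, the tangent developable of the twisted cubic. Their proof examines the possible Lie algebras one by one and depends on the small dimension, as does the later proof by normal forms in [FMNT].

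The homogeneous hypersurfaces in $\mathbb C^3$ are now all known, see [Lob], [DMT]. In $\mathbb C^4$ the 3-nondegenerate case was settled by Kruglikov and Santi [KS], who list the 2-nondegenerate case as open. The results on that case for $n\ge3$ concern maximally symmetric models and families of examples, compare [Sa], [PZ], [Sy], [KKS].

Every hypersurface in the list of Fels and Kaup is pseudoconvex, that is, has semidefinite Levi form. Our objective is to show that pseudoconvexity can replace the restriction on the dimension. We first describe the hypersurfaces that occur.

Let $V$ be a real and $W$ a complex vector space, $F\subset V$ a hypersurface and $\Phi:W\times W\to V^{\mathbb C}$ a Hermitian map. We call
$$S(F,\Phi):=\{(w,z)\in V^{\mathbb C}\times W:\ \operatorname{Im}w-\Phi(z,z)\in F\}$$
a *Siegel hypersurface*. For $W=0$ it is a tube. We always require $F$ to be locally homogeneous under those affine maps whose linear part $A$ satisfies $A\Phi(z,z)=\Phi(Bz,Bz)$ for some $B\in GL(W)$.

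**(1)** $S(F,\Phi)$ is *conical* if $F$ is a cone and linear maps suffice for the homogeneity.

**(2)** $S(F,\Phi)$ is *cubic* if it has the following form. Let $\mathcal S$ be a space of quadratic forms on $\mathbb R^a$ that contains $x_1^2$ and a positive definite form. Let $\mathcal R\subset\operatorname{Hom}_{\mathbb R}(\mathbb R^a,\mathbb C^b)$ be a complex subspace with $|Rx|^2\in\mathcal S$ for all $R\in\mathcal R$. Then $V$ is the sum of $\mathcal S$ and the affine functions, $W$ is the space of affine maps $\varphi$ with linear part in $\mathcal R$, $\Phi(\varphi,\varphi)=|\varphi|^2$, and
$$F=\{f\in V:\ x_1^3+f \text{ has a nondegenerate local minimum with value } 0\}.$$
For $a=1$ the surface $F$ is a half of the tangent developable of the twisted cubic.

**(3)** A *suspension* is obtained from a homogeneous strictly pseudoconvex hypersurface by a Lie algebra construction described in 3.2. For instance, if $\psi$ is the potential of a homogeneous Kähler metric, then $\operatorname{Im}w=|\operatorname{Im}z|^2/\operatorname{Im}\tau+\psi(\zeta)$ is a suspension of $\operatorname{Im}w=\psi(\zeta)$.

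A *dilation* of $M$ at $o$ is an infinitesimal CR-transformation that vanishes at $o$ and acts nontrivially on the line $T_oM/H_oM$. In the absence of dilations we define an invariant as follows. A leaf of the Levi foliation turns out to be locally a homogeneous Siegel domain, and its scalings $(w,z)\mapsto(tw,\sqrt t\,z)$ extend to $M$. At the corresponding point of the leaf space they multiply the contact form by $t^{2c}$. We call $c\in\mathbb R$ the *weight* of $M$.

**Theorem I.** *Let $M\subset\mathbb C^{n+1}$ be a locally homogeneous 2-nondegenerate pseudoconvex hypersurface. If $M$ has a dilation, it is locally CR-equivalent to a conical Siegel hypersurface. Otherwise the following holds.*

*(i) The weight $c$ is one of $-\frac12,\ 0,\ \frac12,\ \frac32$. All four values occur.*

*(ii) For $c=\frac12$, $M$ is locally a conical Siegel hypersurface. For $c=\frac32$ it is locally a cubic one.*

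*(iii) The value $c=-\frac12$ is impossible if the Levi kernel has dimension 1, or if $M$ is homogeneous under a Lie algebra with compact Levi factor, for instance a solvable one.*

When the Levi kernel has dimension 1, as it has in [FK], the classification can be completed.

**Theorem II.** *For every $n\ge2$ the locally homogeneous 2-nondegenerate pseudoconvex hypersurfaces in $\mathbb C^{n+1}$ of Levi rank $n-1$ are, up to local CR-equivalence, precisely the following.*

*(1) The conical $S(F,\Phi)$ for which $F$ is the cone over a locally strictly convex projective hypersurface of positive dimension, and $\xi\circ\Phi$ is positive definite for the conormals $\xi$ of $F$ pointing to the convex side.*

*(2) The single cubic hypersurface with $a=1$, $\mathcal R=0$, $b=n-2$.*

*(3) The suspensions of homogeneous strictly pseudoconvex hypersurfaces of smaller dimension.*

For $n=2$ this is the theorem of Fels and Kaup. For $n=3$ it solves the pseudoconvex part of the open problem mentioned above.

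**Corollary.** *Every locally homogeneous pseudoconvex hypersurface in $\mathbb C^4$ that is Levi degenerate and holomorphically nondegenerate is locally a tube over one of the following hypersurfaces of $\mathbb R^4$.*

*(a) The cone over a locally strictly convex, projectively homogeneous surface. These surfaces are listed in* [DDKR].

*(b) $\{(x,t)\in\mathbb R^3\times\mathbb R: x-t^2v\in F\}$. Here $F$ is a surface from the list in* [FK], *and $v$ points to its convex side and is a common eigenvector for the linear parts of a locally transitive affine group of $F$.*

*(c) $x_0=x_1^2/x_2+\psi(x_3)$, $x_2>0$, where $\psi''(t)$ is $t^\beta$ with $\beta\in\mathbb R$, or $e^t$, or $\cosh^{-2}t$.*

*(d) The cone of binary cubics with a double root.*

Two things are not achieved here. For Levi kernels of dimension $\ge2$ we do not classify the weights $0$ and $-\frac12$. We also do not classify the nondegenerate objects that enter Theorem II, just as [FK] takes the affinely homogeneous surfaces as given.

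The proof starts from the map of a Levi leaf into a Lagrangian Grassmannian, which is due to Sykes and Zelenko [SZ]. By pseudoconvexity its image lies in the Siegel half-space. The theory of homogeneous bounded domains [VGP] then supplies a gradation of the whole symmetry algebra. Most brackets vanish for reasons of weight, and positivity removes the rest. We also use the contact filtration of [Sa], [KS].

Part 1 describes the examples and constructs the gradation. Part 2 treats the different weights. Theorem I is proved in Sections 6–11, Theorem II in Section 10 and the Corollary in Section 11.

# PART 1: Levi leaves and gradations

## 2. Preliminaries

A *CR-algebra* $(\mathfrak g,\mathfrak q)$ consists of a finite-dimensional real Lie algebra $\mathfrak g$ and a complex subalgebra $\mathfrak q$ of $\mathfrak l:=\mathfrak g^{\mathbb C}$. It defines a CR-germ, namely the $\mathfrak g$-orbit of the base point in the local complex homogeneous space of $(\mathfrak l,\mathfrak q)$. Every locally homogeneous germ arises in this way, see [Fe] and Section 9 of [FK].

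From now on $(M,o)$ is as in Theorem I. Then $\mathfrak{hol}(M,o)$ is finite-dimensional and totally real [BER]. Let $\mathfrak g$ be a transitive subalgebra, let $\mathfrak q\subset\mathfrak l$ consist of the fields vanishing at $o$, and put $\mathfrak h:=\mathfrak g\cap\mathfrak q$. Choose $\theta\in\mathfrak g^*$ whose complexified kernel is $\mathfrak q+\bar{\mathfrak q}$, and put
$$\mathfrak p:=\{\xi\in\ker\theta:\theta([\xi,\ker\theta])=0\},\qquad U:=\ker\theta/\mathfrak p,\qquad \mathfrak f:=\mathfrak q\cap\mathfrak p^{\mathbb C},\qquad L:=\mathfrak q/\mathfrak f\subset U^{\mathbb C}.$$
Then $\mathfrak p$ is a subalgebra, $\mathfrak p/\mathfrak h\cong\mathfrak p^{\mathbb C}/\mathfrak f$ is the Levi kernel, and $\omega(u,v):=\theta([u,v])$ is a symplectic form on $U$. There is a character $\chi$ of $\mathfrak p$ with $\theta\circ\operatorname{ad}\xi=\chi(\xi)\theta$. The representation $\rho$ of $\mathfrak p$ on $U$ is conformally symplectic with factor $\chi$. We write $\xi u$ for $\rho(\xi)u$. For a suitable sign of $\theta$ our hypotheses give the following, compare [Fe].

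**(2.1)** $L$ is a positive Lagrangian subspace: $i\omega(v,\bar v)>0$ for $0\ne v\in L$.

**(2.2)** $\mathfrak p\ne\mathfrak h$, and $\mathfrak f$ is the full stabilizer of $L$ in $\mathfrak p^{\mathbb C}$.

**(2.3)** No nonzero ideal of $\mathfrak g$ lies in $\ker\theta$, and no nonzero ideal of $\mathfrak l$ lies in $\mathfrak q$.

By (2.1) every $\xi\in\mathfrak h$ acts on $U$ as $\chi(\xi)/2$ plus a skew-Hermitian operator. In particular it acts trivially if it acts nilpotently. A dilation is an isotropy element of $\mathfrak{hol}(M,o)$ with $\chi\neq0$.

**2.4 Lemma.** *Let $D$ be a derivation of $\mathfrak g$ such that $D+\operatorname{ad}\eta$ preserves $\mathfrak q$ for some $\eta\in\mathfrak q+\bar{\mathfrak q}$. Then $D$ is induced by some $\delta\in\mathfrak{hol}(M,o)$ for which $\delta+\eta$ vanishes at $o$.*

*Proof.* The CR-algebra $(\mathfrak g\rtimes\mathbb RD,\ \mathfrak q+\mathbb C(D+\eta))$ defines the same germ. ∎

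If $\xi$ is a dilation, apply this to the derivation of $\mathfrak{hol}(M,o)$ given by the real parts of the eigenvalues of $\operatorname{ad}\xi$. We obtain a dilation that acts on $U$ as a scalar.

Three standard facts are used without comment. A derivation maps the radical into the nilradical. A Levi factor can be chosen stable under commuting diagonalizable derivations. In a graded semisimple algebra, a nonzero homogeneous element of nonzero degree belongs to a homogeneous $\mathfrak{sl}_2$-triple.

## 3. Siegel hypersurfaces and suspensions

The hypersurface $S(F,\Phi)$ is invariant under the *Siegel translations*
$$(w,z)\mapsto(w+v+2i\Phi(z,b)+i\Phi(b,b),\,z+b),\qquad v\in V,\ b\in W,$$
and hence is locally homogeneous. Its Levi form at $(iv,0)$ is the direct sum of the Hermitian extension of the second fundamental form of $F$ and of $\xi\circ\Phi$, up to positive factors, where $\xi$ is a conormal.

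So the hypersurfaces (1) and (2) of Theorem II are pseudoconvex of Levi rank $n-1$. They are 2-nondegenerate because the tube $\{z=0\}$ has the same Levi kernel and is 2-nondegenerate by [FK].

**3.1 Lemma.** *Let $\mathfrak g=\mathfrak a\oplus W\oplus V$, where $\mathfrak a$ is a subalgebra normalizing $V$ and $W$, $[W,W]\subset V$ and $[V,V+W]=0$. Let*
$$\mathfrak q'=W^+\oplus\{A+i\sigma(A):A\in\mathfrak a^{\mathbb C}\}$$
*be a subalgebra, where $W^{\mathbb C}=W^+\oplus\overline{W^+}$ and $\sigma:\mathfrak a\to V$ is linear. Then for $e\in V$ the CR-algebra $(\mathfrak g,\exp(-i\operatorname{ad}e)\mathfrak q')$ defines $S(F,\Phi)$, where $F$ is the orbit of $e$ under the affine fields $v\mapsto[A,v]+\sigma(A)$.*

*Proof.* Give $W$ the complex structure of $W^{\mathbb C}/W^+$. It is $\mathfrak a$-invariant. Since $[W^+,W^+]\subset\mathfrak q'\cap V^{\mathbb C}=0$, the algebra $V+W$ is that of the Siegel translations for a unique Hermitian map $\Phi$. Let $A\in\mathfrak a$ act by $-([A,w]+i\sigma(A))\partial_w-[A,z]\partial_z$. This defines an action of $\mathfrak g$ on $V^{\mathbb C}\times W$. The isotropy algebra in $\mathfrak l$ is $\mathfrak q'$ at the origin and $\exp(-i\operatorname{ad}e)\mathfrak q'$ at $(ie,0)$. ∎

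**3.2 Suspensions.** Let $(\mathfrak g',\mathfrak r)$ be a CR-algebra, not necessarily effective, of a strictly pseudoconvex hypersurface $M'$, with form $\theta$ as above. We allow $M'$ to be a real curve in $\mathbb C$. Let $Y\neq0$ be a $\mathfrak g'$-module with an invariant symmetric map $d:Y\times Y\to\mathfrak g'$ and an invariant skew form $\epsilon$. Identify $S^2\mathbb R^2$ with $\mathfrak{sl}(2,\mathbb R)$. Suppose that $\theta\circ d$ is definite and that
$$[a\otimes y,\,b\otimes y']=\det(a,b)\,d(y,y')+\epsilon(y,y')\,ab$$
makes $\mathfrak g=(\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak g')\oplus(\mathbb R^2\otimes Y)$ a Lie algebra. The last condition is the identity of a symplectic triple system [YA].

For a non-real line $\ell\subset\mathbb C^2$ with stabilizer $\mathfrak b_\ell\subset\mathfrak{sl}(2,\mathbb C)$ put
$$\mathfrak q:=\mathfrak b_\ell\oplus(\ell\otimes Y^{\mathbb C})\oplus\mathfrak r .$$
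This is a subalgebra, and $\mathfrak q+\bar{\mathfrak q}$ has codimension one. The Levi form vanishes on $\mathfrak b_\ell$ and is definite on $\ell\otimes Y^{\mathbb C}$. After replacing $\ell$ by $\bar\ell$ if necessary, its sign there agrees with the sign on $\mathfrak r$. Condition (2.2) is clear. So $(\mathfrak g,\mathfrak q)$ defines a 2-nondegenerate pseudoconvex hypersurface with one-dimensional Levi kernel. We call it a *suspension* of $M'$.

Suppose that $\epsilon=0$ and that $d(Y,Y)$ spans a line acting trivially on $Y$. Write $M'$ as $\operatorname{Im}w=\psi(\zeta)$ with this line spanned by $\partial_w$. Then the suspension is
$$\operatorname{Im}w=|\operatorname{Im}z|^2/\operatorname{Im}\tau+\psi(\zeta),\qquad z\in Y^{\mathbb C}.\tag{3.3}$$
Indeed, $\mathfrak g'$ acts conformally on $Y$. Together with the usual action of the Jacobi algebra on $(w,z,\tau)$ this realizes $\mathfrak g$, with isotropy $\mathfrak q$ at $z=0$, $\tau=i$.

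## 4. The weight

Let $\Lambda$ be the orbit of $L$ under the connected group with Lie algebra $\rho(\mathfrak p)$. By (2.1) and (2.2), $\Lambda$ is an immersed complex submanifold of the Siegel half-space, with tangent space $\mathfrak p^{\mathbb C}/\mathfrak f$. So it is a homogeneous Kobayashi hyperbolic manifold. By Nakajima's theorem [Na], every such manifold is a homogeneous Siegel domain. We recall the following from [VGP], [PS], [KMO].

**(S1)** The Lie algebra $\mathfrak{aut}(\Lambda)$ is algebraic, and its maximal triangular subalgebras $\mathfrak t$ are simply transitive. For each $\mathfrak t$ there is a realization of $\Lambda$ as a Siegel domain in some $V_\Lambda^{\mathbb C}\times W_\Lambda$, with base point $(ie,0)$, in which $\mathfrak t$ is affine and contains $\delta_0:=-(w\partial_w+\frac12z\partial_z)$. The field $\delta_0$ is determined by $\mathfrak t$ and the base point.

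**(S2)** The eigenvalues of $\operatorname{ad}\delta_0$ lie in $\{0,\pm\frac12,\pm1\}$. The eigenspaces for $1$ and $\frac12$ consist of the Siegel translations and lie in $\mathfrak t$. The eigenspace for $0$ consists of linear fields. At the base point, fields of eigenvalue $\pm1$, $\pm\frac12$, $0$ take values in $V_\Lambda$, $W_\Lambda$, $iV_\Lambda$ respectively.

**(S3)** $V_\Lambda=\bigoplus_{i\le j}V_{ij}$ with $V_{ii}=\mathbb Re_i$ and $e=\sum e_i$. The linear part $\mathfrak t_0$ of $\mathfrak t$ contains elements $D_k$ acting on $V_{ij}$ by $\frac12(\delta_{ik}+\delta_{jk})$. For $v\in V_{ij}$, $i<j$, there is $A\in\mathfrak t_0$ with $Ae=v$ and $A^3V_\Lambda=0$.

**4.1 Proposition.** *After enlarging $\mathfrak g$ by at most one element normalizing it, there are $\delta,e\in\mathfrak p$ with the following properties.*

*(i) $\operatorname{ad}\delta$ is diagonalizable over $\mathbb R$, $[\delta,e]=e$, $\delta+ie\in\mathfrak q$ and $\rho(e)\ne0$. We call its eigenvalues weights and denote them by subscripts. The subalgebras $\mathfrak q':=\exp(i\operatorname{ad}e)\mathfrak q$ and $\mathfrak f':=\mathfrak q'\cap\mathfrak p^{\mathbb C}$ are graded.*

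*(ii) The weights of $\rho(\mathfrak p)$ lie in $\{0,\pm\frac12,\pm1\}$. Moreover $\mathfrak p_\mu\subset\mathfrak f'$ for $\mu\le0$, and $\mathfrak p_{1/2}^{\mathbb C}=\mathfrak p_{1/2}+\mathfrak f'_{1/2}$.*

*(iii) $\mathfrak p_{\ge0}$ is transitive on $\Lambda$. The algebraic hull of $\rho(\mathfrak p_0)$ induces on $\rho(\mathfrak p_1)\cong V_\Lambda$ an algebra containing $\mathfrak t_0$.*

*Proof.* Let $\mathfrak b\subset\mathfrak{aut}(\Lambda)$ be the image of $\mathfrak p$, let $\mathfrak h_*\subset\mathfrak h$ be the kernel, and let $\hat{\mathfrak b}$ be the algebraic hull of $\mathfrak b$. The connected group of $\hat{\mathfrak b}$ is the product of a compact and a maximal triangular subgroup, and the latter is unique up to conjugacy [Vi]. The compact factor has a fixed point in $\Lambda$, so the triangular factor is transitive. Hence $\hat{\mathfrak b}$ contains an algebra $\mathfrak t$ as in (S1).

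From $[\hat{\mathfrak b},\hat{\mathfrak b}]\subset\mathfrak b$ we see that $\mathfrak b$ is graded by $\delta_0$ and contains the Siegel translations. By transitivity and (S2), $\mathfrak b_0e=V_\Lambda$. So $\mathfrak b_0$ contains an element $\delta_0+k$, where $k$ vanishes at the base point and therefore has imaginary eigenvalues.

Lift $\delta_0+k$ to $\tilde\delta\in\mathfrak p$. Grade $\mathfrak g$ by the real parts of the eigenvalues of $\operatorname{ad}\tilde\delta$, and lift $e\partial_w$ to $e\in\mathfrak p_1$. Then $\tilde\delta+ie\in\mathfrak q$ and $[\tilde\delta,e]\equiv e$ modulo the ideal $\mathfrak h_*$ of $\mathfrak p$. Hence $\tilde\delta\in\mathfrak q'$, and $\mathfrak q'$ is graded. If $D$ is the grading derivation, then $D+i\operatorname{ad}e$ preserves $\mathfrak q$. Lemma 2.4 now provides $\delta$, which proves (i).

The algebra $\rho(\mathfrak h_*)$ contains no nonzero nilpotent element, so it has weight $0$. The field $\delta+ie$ acts on $\mathfrak p^{\mathbb C}/\mathfrak f$ with eigenvalues $1$ and $\frac12$, and so does $\delta$ on $\mathfrak p^{\mathbb C}/\mathfrak f'$. The space $\mathfrak b_{1/2}$ commutes with $e$ and maps onto the $\frac12$-eigenspace. This gives (ii). Statement (iii) holds because $\hat{\mathfrak b}_0$ is the hull of $\mathfrak b_0$. ∎

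**4.2 Definition.** The *weight* is $c:=\chi(\delta)/2$.

Thus $\theta$ vanishes on $\mathfrak g_\mu$ for $\mu\neq2c$.

Suppose that $M$ has no dilation, and take $\mathfrak g=\mathfrak{hol}(M,o)$. Then $\chi$ extends to a character of $\hat{\mathfrak b}$ that vanishes on the isotropy algebra, and $2c=\chi(\delta_0)$. All choices of $\mathfrak t\subset\hat{\mathfrak b}$ are conjugate, including those that come from smaller $\mathfrak g$. So $c$ is a local CR-invariant of $M$.

If $M$ has a dilation, then $\chi(\mathfrak h_*)\ne0$ for $\mathfrak g=\mathfrak{hol}(M,o)$, by the remark after 2.4. In that case the lift $\tilde\delta$ can be chosen so that $c$ takes any prescribed value.

The next lemma is essentially Pyatetskii-Shapiro's description of the symplectic representations of the half-plane [PS]. We include a proof.

**4.3 Lemma.** *$U=Y\oplus Z\oplus X$, with weights $c-\frac12$, $c$, $c+\frac12$, and $Y\ne0$. The element $e$ maps $Y$ bijectively to $X$, and $\langle y,y'\rangle:=\omega(ey,y')$ is a scalar product on $Y$. The image of $\mathfrak q'$ in $U^{\mathbb C}$ is $L'=Y^{\mathbb C}\oplus Z^+$, where $Z^+\subset Z^{\mathbb C}$ is a positive Lagrangian subspace.*

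*Proof.* Put $E=\rho(e)$. By (2.1) the form $h(v,w)=i\omega(v,\exp(2iE)\bar w)$ is positive definite on $L'$. Only weights with sum $2c$ are paired by $\omega$. So a weight vector $v\in L'$ has weight $c-m/2$ for an integer $m\ge0$, and $\omega(v,E^m\bar v)\ne0$.

Being Lagrangian, $L'$ then contains all weight spaces of weight $<c$. For $m>0$ we can therefore take $v$ real, and this forces $m$ to be odd. If $m\ge3$, then $Ev\in L'$ as well. With $\alpha=2^{m-1}\omega(v,E^mv)$ we get
$$h(v,v)\,h(Ev,Ev)=\frac{\alpha^2}{m!\,(m-2)!}<\frac{\alpha^2}{(m-1)!^2}=|h(v,Ev)|^2,$$
which is absurd. Hence $m\le1$, and all assertions follow. ∎

Define a complex structure $J$ on $Z$ by $Jz\equiv iz$ mod $Z^+$. From 4.1.ii we obtain two facts.

**(4.4)** Every $A\in\mathfrak p_0$ acts on $Z$ as $\chi(A)/2$ plus a skew-Hermitian operator.

**(4.5)** For $R\in\mathfrak p_{1/2}$ the operator $\rho(R)$ is determined by its restriction $Y\to Z$. There is $JR\in\mathfrak p_{1/2}$ whose restriction is $J\circ R$. The quantity $\omega([JR,R]y,y)=-2\omega(Ry,JRy)$ has a fixed sign and vanishes only for $Ry=0$.

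## 5. Isotropy of higher order

Filter $\mathfrak g$ by $\mathfrak g^{-2}=\mathfrak g$, $\mathfrak g^{-1}=\ker\theta$, $\mathfrak g^0=\mathfrak p$ and $\mathfrak g^{j+1}=\{\xi\in\mathfrak g^j:[\xi,\mathfrak g^{-1}]\subset\mathfrak g^j\}$. Then $\mathfrak g^1=\ker\rho\subset\mathfrak h$, and $\bigcap\mathfrak g^j=0$ by (2.3). The associated graded algebra is
$$\mathfrak G=\mathbb RT\oplus U\oplus\rho(\mathfrak p)\oplus\mathfrak G^1\oplus\cdots .$$
We denote its degrees by superscripts. No nonzero element of degree $\ge0$ commutes with $U$, so every nonzero graded ideal contains $T$. If $\mathfrak G$ is semisimple, the degree derivation is inner and $M$ has a dilation.

**5.1 Lemma.** *Suppose that $\mathfrak G$ is not semisimple, and let $\mathfrak S$ be a Levi factor graded by degree and weight.*

*(i) $\mathfrak S$ has only the degrees $-1,0,1$. Moreover $\mathfrak S^{-1}\subset Y$, and $\mathfrak g^1\cong\mathfrak S^1$ has weight $\frac12-c$.*

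*(ii) The nilradical of $\mathfrak g$ meets $\mathfrak g^1$ trivially.*

*(iii) $\mathfrak g^1=0$ if $\chi=0$ or if $\mathfrak g$ has a one-dimensional ideal.*

*Proof.* The center of the nilradical $\mathfrak N$ of $\mathfrak G$ is a nonzero graded ideal and so contains $T$. For $\varphi\in\mathfrak N^1$ the real trilinear form $C$ given by $[u,[u',[u'',\varphi]]]=C(u,u',u'')T$ is therefore symmetric. It vanishes on $L\times L\times L$ because $\mathfrak g^1\subset\mathfrak q$.

The operators $A_u=[u,\varphi]$ lie in a Lie algebra of nilpotent operators on $U^{\mathbb C}$. For a unitary basis $(v_j)$ of $L$ this gives
$$0=\pm\sum_j\operatorname{tr}(A_{v_j}A_{\bar v_j})=\sum_{j,k,l}\big(|C(v_j,\bar v_k,\bar v_l)|^2-2|C(v_j,v_k,\bar v_l)|^2\big)=-\sum_{j,k,l}|C(v_j,v_k,\bar v_l)|^2 .$$
So $\varphi=0$, and $\mathfrak N$ has no positive degrees. Since $\mathfrak S^{-2}=0$, we get $\mathfrak G^2=0$ and $\mathfrak G^1=\mathfrak S^1$. This proves (ii), because the nilradical of $\mathfrak g$ gives a nilpotent ideal of $\mathfrak G$.

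Next, $\operatorname{ad}T$ is injective on $\mathfrak S^1$. Otherwise its kernel, being an $\mathfrak S^0$-submodule, would contain the nonzero degree 1 part of a simple ideal $\mathfrak S'$. Then $T$ would be $\mathfrak S'$-invariant and would also lie in $[\mathfrak S',U]$, against complete reducibility. Since $\chi([u,\varphi])=\omega(u,[\varphi,T])$, this proves (iii).

The subspace $[T,\mathfrak S^1]$ lies in the degree $-1$ part of the center of $\mathfrak N$. That part is graded, isotropic and $e$-stable, so it lies in $X+Z$. By duality, $\mathfrak S^{-1}\subset Y+Z$.

Suppose that $0\ne u\in\mathfrak S^{-1}\cap Z$. Choose an $\mathfrak{sl}_2$-triple containing $u$, with $[H,u]=-2u$ and $H\in\rho(\mathfrak p_0)$. By (4.4), $\chi(H)=-4$. So $T$ has $H$-eigenvalue $-4$, and hence $T=[u,[u,S]]$ for some $S\in\mathfrak N$ of degree and weight $0$. But $S$ is nilpotent and so kills $Z$ by (4.4). This contradiction proves (i). ∎

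# PART 2: The classification

## 6. The case $c=\frac12$

**6.1 Proposition.** *If $c=\frac12$, then $M$ is locally a conical Siegel hypersurface. In particular this holds whenever $M$ has a dilation.*

*Proof.* The weights of $\mathfrak g/\mathfrak p$ are $\ge0$. By 4.1.iii we may replace $\mathfrak g$ by the transitive subalgebra $\mathfrak g_{\ge0}$. By (2.3) there are then no weights $>1$. So $\mathfrak g=\mathfrak g_0\oplus W\oplus V$ with $W=\mathfrak g_{1/2}$ and $V=\mathfrak g_1$.

By 4.1.ii and 4.3, $\mathfrak l/\mathfrak q'$ has only the weights $\frac12$ and $1$, and $W$ maps onto its $\frac12$-part. In particular $\mathfrak g_0\subset\mathfrak q'$. The ideal $V^{\mathbb C}\cap\mathfrak q'$ of $\mathfrak l$ vanishes by (2.3).

The space $K=W\cap\mathfrak q'$ commutes with $e$ and therefore lies in $\mathfrak h$. Hence $K+[K,W]$ is an ideal contained in $\ker\theta$, and $K=0$. Thus $\mathfrak q'=\mathfrak g_0^{\mathbb C}\oplus W^+$ with $W^{\mathbb C}=W^+\oplus\overline{W^+}$. Now apply 3.1 with $\sigma=0$. ∎

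*In Sections 7–10 we assume that $M$ has no dilation*, so that 5.1 applies. The following criterion will produce contradictions.

**(6.2)** Suppose that $T$ and $U$ can be lifted to $\mathfrak g$ so that $\mathfrak g=\mathbb RT\oplus U\oplus\mathfrak p$ is a gradation with degrees $-2,-1,0$ for which $\mathfrak q'$ is graded. Then $M$ has a dilation.

Indeed, $e$ has degree $0$, so $\mathfrak q$ is graded too, and 2.4 applies.

## 7. The case $c>\frac12$

**7.1 Proposition.** *If $c>\frac12$, then $c=\frac32$ and $M$ is locally a cubic Siegel hypersurface.*

*Proof.* Again replace $\mathfrak g$ by $\mathfrak g_{\ge0}$. Then $\rho$ is faithful by 5.1.i, and the top weight space is a line $\mathfrak g_{2c}=\mathbb RT$. From 4.3 we get $\mathfrak f'_1=0$ and $\mathfrak p_{1/2}\cap\mathfrak q'=0$. So the positive weights of $\mathfrak q'$ are among $\frac12$, $c-\frac12$, $c$. Its only real elements of positive weight have weight $c-\frac12$.

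We lift $U$ to $\mathfrak g$. Put $X=\mathfrak g_{c+1/2}$ and $Z^+=\mathfrak q'_c$, and let $Z$ be the real part of $Z^+\oplus\overline{Z^+}$. Every vector of $Y$ has a lift to $\mathfrak q'_{c-1/2}$ with imaginary part in $\mathfrak p_{c-1/2}$. For $c=1$ this imaginary part can be removed, by 4.1.ii. So there are a unique lift $Y\subset\mathfrak g_{c-1/2}$ and a unique linear map $\sigma:Y\to\mathfrak p_1$ with
$$y+i\sigma(y)\in\mathfrak q'\qquad(y\in Y).$$
Here $\sigma=0$ unless $c=\frac32$.

**Claim 1.** *$\mathfrak g=\mathbb RT\oplus U\oplus\mathfrak p$ is a gradation, $\sigma$ is $\mathfrak p_0$-equivariant, and $\sigma(y)y'=\sigma(y')y$.*

For $c\ne\frac32$, $[Y,Y]$ consists of real elements of $\mathfrak q'_{2c-1}$ and so vanishes. For $c=\frac32$ we have $\mathfrak q'_2=0$, and real and imaginary parts give $[Y,Y]=0$ and the symmetry of $\sigma$. From $\mathfrak q'_{2c-1/2}=0$ we get $[Y,Z]=0$. All other brackets in $U$ have weight $\ge2c$.

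Since $\mathfrak p_0\subset\mathfrak q'$, uniqueness shows that $\mathfrak p_0$ preserves $Y$, $Z$ and $\sigma$. From $[\mathfrak f'_{1/2},Y]\subset\mathfrak q'_c$ we get $[\mathfrak p_{1/2},Y]\subset Z$. The remaining brackets in $[\mathfrak p,U]$ lie in $\ker\theta$ and have weight $\ge c+\frac12$, so they lie in $X$. This proves the claim.

By (6.2) we must have $\sigma\ne0$, and so $c=\frac32$. The form $s(y,y',y'')=\omega(\sigma(y)y',y'')$ is totally symmetric. We regard the elements $S\in\mathfrak p_1$ as the forms $\omega(Sy,y')$ on $Y$.

**Claim 2.** *$s$ is the cube of a linear form.*

The map $\sigma$ is equivariant under the algebraic hull of $\rho(\mathfrak p_0)$. By 4.1.iii and (S3), $I=\sigma(Y)$ is therefore the sum of its intersections with the $V_{ij}$.

Suppose that $0\neq v=\sigma(y)\in V_{ij}$ with $i<j$. The hull contains a nilpotent $A$ with $[A,e]=v$ and $(\operatorname{ad}A)^3e=0$. The last equation says that $|\exp(tA)y'|^2$ has degree $\le2$ in $t$ for every $y'\in Y$. So $A^2=0$ on $Y$. Since $A$ annihilates $s$,
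$$0=s(y,Ay,y)=v(Ay,y)=-\langle A^2y,y\rangle-|Ay|^2 .$$
Hence $Ay=0$ and $[A,v]=\sigma(Ay)=0$. But $[A,v]$ is the nonzero form $2|Ay'|^2$, a contradiction.

So $I$ is spanned by some of the $e_k$. Suppose that it contains $e_i$ and $e_j$, $i\ne j$. Lift $D_i$ to an element $D$ of the hull that is diagonalizable over $\mathbb R$. If $Dy=\mu y$ with $y\ne0$, then $e_k(y,y)\ne0$ for some $k$. Hence $\chi(D)-2\mu\in\{0,1\}$. The eigenvalues of $D$ on $Y$ thus differ by at most $\frac12$, whereas the quotient $I$ has the eigenvalues $0$ and $1$.

So $I$ is a line, and the symmetry of $s$ gives the claim.

Now apply 3.1 with $V=\mathfrak p_1+X+\mathbb RT$, $W=\mathfrak p_{1/2}+Z$, $\mathfrak a=\mathfrak p_0+Y$ and $\sigma(\mathfrak p_0)=0$. Identify $f\in V$ with the polynomial $f(x)=\theta(\exp(\operatorname{ad}x)f)$ on $Y$. Choose coordinates with $s(x,x,x)=6x_1^3$. Then $\mathfrak p_1$ becomes a space $\mathcal S$ as in (2), and $[y,f]+\sigma(y)=\partial_y(f+x_1^3)$. The orbit of $e$ is therefore an open piece of the hypersurface $F$ in (2).

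Identify $R+z\in W$ with the affine map $\varphi(x)=z-Rx$. Then $[\varphi,\varphi'](x)=\omega(\varphi(x),\varphi'(x))$. So $\Phi(\varphi,\varphi)$ is a constant multiple of $|\varphi|^2$, and the constant is positive by pseudoconvexity. ∎

## 8. The case $c<\frac12$: a transitive nilradical suffices

Let $\mathfrak n$ be the nilradical of $\mathfrak g$.

**8.1 Main Lemma.** *If $c<\frac12$ and $c\ne0$, the conditions $\mathfrak g=\mathfrak n+\mathfrak p$ and $\mathfrak g^1=0$ cannot both hold.*

*Proof.* Assume that they do. We verify (6.2).

A central element of $\mathfrak n$ in $\ker\theta$ lies in $\mathfrak p$ and kills $U$, so it is $0$. The center of $\mathfrak n$ is therefore a line $\mathbb RT$. We compute in $\mathfrak m=\mathfrak n/\mathbb RT$, on which $\mathfrak p$ acts by derivations and $\omega$ is a 2-cocycle. Put $\mathfrak k=\mathfrak n\cap\mathfrak p$, and let $(y_j)$ be an orthonormal basis of $Y$.

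The ideal $\mathfrak k$ of $\mathfrak p$ has no negative weights. For $0\ne N\in\mathfrak k_{-1}$, the nilpotent element $[e,N]$ would be nonzero and self-adjoint on $Y$. For $0\ne N\in\mathfrak k_{-1/2}$ and $R=[e,N]$, the nilpotent element $[JR,N]$ would have trace $-\sum\omega(Ry_j,JRy_j)\ne0$ on $Y$. By (4.4), $\mathfrak k_0$ kills $Z$, and so it acts faithfully on $Y$.

We can thus lift $U$ by $Y=\mathfrak m_{c-1/2}$, $Z=\mathfrak m_c$ and $X=eY$. Two observations will be used repeatedly.

**(A)** *If $R\in\mathfrak p_{1/2}$ and $[JR,R]\in[e,\mathfrak k_0]$, then $R=0$.*

Indeed, $\sum\omega([e,A]y_j,y_j)=2\operatorname{tr}(A|_Y)=0$ for $A\in\mathfrak k_0$. Now use (4.5).

**(B)** *Let $A:Y\to\mathfrak k_0$ be linear, and let $A(y)y'$ be symmetric or skew in $y,y'$. If the cyclic sum of $\langle A(y)y',y''\rangle$ vanishes, then $A=0$.*

Indeed, if $A\neq0$, nilpotency gives a vector $y''\ne0$ in the span of $A(Y)Y$ with $A(Y)y''=0$. Then also $A(y'')Y=0$. The cyclic identity makes $y''$ orthogonal to $A(Y)Y$, a contradiction.

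**Claim 1.** *$U$ is abelian in $\mathfrak m$.*

The weights of $\mathfrak m$ are among $c$, $c\pm\frac12$, $0$, $\frac12$, $1$. So $[Y,Y]=0$. We have
$$[ey,z]=e[y,z]-[y,ez],\qquad [ey,ey']=e[y,ey']-[y,e^2y'].\tag{8.2}$$
It therefore suffices to show that $[Y,Z]$, $[X,Y]$, $[Z,Z]$, $eZ$ and $eX$ vanish. The last two lie in $\mathfrak k$. All five vanish by weight except in the following four cases, where we treat the ones that survive.

*Case $c=-\frac32$.* Here $A(y)=e^2y\in\mathfrak k_0$, and $[ey,ey']=A(y')y$ is skew. The cocycle identity for $ey,ey',ey''$ and (B) give $A=0$.

*Case $c=-1$.* For $R=e^2y\in\mathfrak k_{1/2}$ we have $[JR,R]=e[JR,ey]\in[e,\mathfrak k_0]$. So $eX=0$ by (A), and $[X,X]=0$. For $Q=ez\in\mathfrak k_0$, (8.2) reads $[ey,z]=Qy$. The cocycle identity for $ey,ey',z$ shows that the nilpotent operator $Q$ is self-adjoint on $Y$. So $eZ=0$.

*Case $c=-\frac12$.* The subalgebra $\mathfrak g_{-1}+\mathfrak g_0+\mathfrak g_1$ is 3-graded. For $S\in\mathfrak p_1$ the product $v\circ v'=[v,[v',S]]$ therefore makes $\mathfrak n_{-1}$ a Jordan algebra [Lo]. In particular it is power-associative. Its multiplication operators are nilpotent and kill $T$.

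Let $S$ be positive definite. Then $\theta(v\circ v)>0$ for $v\notin\mathbb RT$. If $v^2\notin\mathbb RT$, take $m\ge2$ maximal with $v^m\notin\mathbb RT$. Then $v^{m+2}=0$, so $v^m\circ v^m=0$, a contradiction. By linearity in $S$,
$$[Y,[Y,\mathfrak p_1]]=0\quad\text{in }\mathfrak m.\tag{8.3}$$
In particular $[X,Y]=0$.

With $P(y)=e^2y\in\mathfrak k_1$, the form $\omega(P(y)y',y'')$ is symmetric in $y',y''$, and it is skew in $y,y'$ by (8.2). So $eX=0$. For $R=ez\in\mathfrak k_{1/2}$ we now have $[JR,R]=e[JR,z]\in e(X+\mathfrak k_0)=[e,\mathfrak k_0]$. Hence $eZ=0$ and $[X,Z]=0$. By the cocycle identity, $[Z,Z]\subset Y$ is $\omega$-orthogonal to $X$ and so vanishes.

*Case $c=\frac14$.* For $R=[ey,y]\in\mathfrak k_{1/2}$ we have $[JR,R]=e[y,JRy]\in[e,\mathfrak k_0]$, so $R=0$. Since $[ey,y']$ is symmetric in $y,y'$, this gives $[X,Y]=0$.

Fix $z\in Z$ and put $A(y)=[z,y]\in\mathfrak k_0$. Then $A(y)y'$ is symmetric. Apply $\operatorname{ad}z$ to $[ey,y]=0$ and pair with $y$. The result is $3\langle A(y)y,y\rangle=0$, so $A=0$ by polarization and (B). Finally, $[Z,Z]\subset\mathfrak k_{1/2}$ commutes with $Y$ and so vanishes. This proves Claim 1.

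**Claim 2.** *$[\mathfrak p,U]\subset U$.*

Let $P\in\mathfrak p_\mu$, and let $\kappa(u)$ be the $\mathfrak k$-component of $[P,u]$. By Claim 1, $\omega(\kappa(u)u',u'')$ is totally symmetric. Since $\mathfrak k$ maps $X+Z$ into $X$, this form vanishes when two arguments lie in $X+Z$.

If it is nonzero, then $\mu+2(c-\frac12)+(c+\varepsilon)=2c$ for some $\varepsilon\in\{0,\pm\frac12\}$. As $\mu\in\{0,\pm\frac12,\pm1\}$, this forces $c=-\frac12$, $\mu=1$, $\varepsilon=\frac12$. That case is excluded by (8.3), and Claim 2 follows.

Lifting $U$ to $\mathfrak n\cap\ker\theta$ we obtain a gradation as in (6.2). The weights of $L'$ are $c-\frac12$ and $c$, and $\mathfrak p_\mu\subset\mathfrak q'$ for these $\mu$. So $\mathfrak q'$ is graded, and $M$ has a dilation, contrary to assumption. ∎

## 9. Reduction to the case of a transitive nilradical

Let $\mathfrak s$ be a graded Levi factor of $\mathfrak g$. Then $\mathfrak g_\mu=\mathfrak s_\mu\oplus\mathfrak n_\mu$ for $\mu\ne0$.

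**9.1 Proposition.** *If $c<\frac12$, then $c\in\{0,-\frac12\}$. If in addition $\mathfrak s$ is compact, then $c=0$.*

*Proof.* Let $\mathfrak s$ be compact and $c\ne0$. Then $\mathfrak n$ contains all $\mathfrak g_\mu$ with $\mu\ne0$. Since $X=eY$, we have $\mathfrak g=\mathfrak n+\mathfrak p$. Also $\mathfrak g^1=0$ by 5.1. This contradicts 8.1.

Now let $\mathfrak s$ be arbitrary and assume $c\notin\{0,-\frac12\}$. Then $\mathfrak g_0\subset\mathfrak p$.

**Claim 1.** *$\mathfrak n\ne0$.*

Otherwise the Killing form identifies $\theta$ with an element $N\in\mathfrak g_{-2c}$. We have $\theta(N)=0$ and $\theta([N,\mathfrak g])=0$, so $N\in\mathfrak p$. Moreover $N$ commutes with $\ker\chi$, in particular with $e$ and $\mathfrak p_{1/2}$. By 5.1.i, $\rho(N)\ne0$, so $N$ has weight $\pm\frac12$. The weight $\frac12$ contradicts (4.5). For the weight $-\frac12$, the relation $[e,N]=0$ gives $NX=0$ and hence $\rho(N)=0$.

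**Claim 2.** *$\mathfrak g_c\subset\mathfrak n+\mathfrak p$.*

Suppose $u\in\mathfrak s_c\setminus\mathfrak p$. As in the proof of 5.1, an $\mathfrak{sl}_2$-triple gives $H\in\mathfrak p_0$ with $[H,u]=-2u$ and $\chi(H)=-4$. Since $\theta(\mathfrak n)\neq0$, there is then $S\in\mathfrak n_0$ with $\theta([u,[u,S]])\ne0$. But $S$ lies in $\mathfrak p_0$ and kills $Z$, a contradiction.

**Claim 3.** *The center of $\mathfrak n$ is $\mathfrak z=\mathbb RT\oplus\mathfrak z_{c+1/2}\oplus\mathfrak z_1$, where $T$ has weight $2c$ and $\theta(T)=1$.*

The image of $\mathfrak z\cap\ker\theta$ in $U$ is graded, isotropic and $e$-stable. By Claim 2 it is $\omega$-orthogonal to $Z$. So it lies in $X$. By 5.1.ii, $\mathfrak z\cap\mathfrak p$ acts faithfully on $U$. It has image in $X$, hence kills $X+Z$, and so has weight $1$. Now (2.3) gives the claim.

Let $\mathfrak g'$ be the normalizer of $\mathbb RT$. It contains $\mathfrak n$ and all $\mathfrak g_\mu$ with $\mu\ne\frac12-c,\ 1-2c$.

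Suppose $[\mathfrak g_{1-2c},T]\ne0$. Then $\mathfrak s_{2c-1}$ acts nontrivially on $\mathfrak z$, necessarily by mapping $\mathfrak z_1$ onto $\mathbb RT$. But $2c-1$ is smaller than all weights of $\mathfrak g/\mathfrak p$. So $\mathfrak s_{2c-1}\subset\ker\chi$ and $\theta([\mathfrak s_{2c-1},\mathfrak z])=0$, a contradiction.

The number $\frac12-c$ is not a weight of $\rho(\mathfrak p)$, $X$ or $Y$. By Claims 2 and 3,
$$\mathfrak g_{1/2-c}\subset\mathfrak n+\mathfrak g^1.\tag{9.2}$$
Altogether $\mathfrak g=\mathfrak g'+\mathfrak g^1$. So we may replace $\mathfrak g$ by $\mathfrak g'$, which changes neither $\delta$, $e$ nor $\rho(\mathfrak p)$.

Then $\mathfrak g^1=0$ by 5.1.iii. By (9.2) for the new algebra, $\mathfrak s_{1/2-c}=0$ and hence $\mathfrak s_{c-1/2}=0$. So $\mathfrak n$ covers $Y$ and $X=eY$, as well as $Z$ and $T$. This contradicts 8.1. ∎

## 10. Levi kernel of dimension one

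Now $\Lambda$ is a half-plane. So $\rho(\mathfrak p_{\pm1/2})=0$ and $\mathfrak p_0\subset\mathbb R\delta+\mathfrak h$, and $\mathfrak b$ is either $\mathbb R\delta+\mathbb Re$ or $\mathfrak{sl}(2,\mathbb R)$.

**10.1 Lemma.** *$c\ne-\frac12$.*

*Proof.* Suppose $c=-\frac12$. Then $\mathfrak b$ has a nonzero character and so is solvable. By 5.1, $\mathfrak g^1$ has weight $1$. Hence $\mathfrak g=V\oplus W\oplus\mathfrak g_0\oplus\mathfrak g_1$ with $V=\mathfrak g_{-1}$ and $W=\mathfrak g_{-1/2}\cong Z$. By 4.3,
$$\mathfrak q'=W^+\oplus\mathfrak u^{\mathbb C},\qquad \mathfrak u=(V\cap\ker\theta)\oplus\mathfrak p_0\oplus\mathfrak g^1 .$$
Put $\mathfrak q(\tau)=\exp(-\tau\operatorname{ad}e)\mathfrak q'$. These are the isotropy algebras along a complex curve $o(\tau)$ in the local homogeneous space of $(\mathfrak l,\mathfrak q(1))$. Since $\delta+\tau e\in\mathfrak q(\tau)$, this curve is a complex orbit of $\delta$. For $\operatorname{Im}\tau>0$, $\mathfrak q(\tau)$ is conjugate to $\mathfrak q$ under the real group generated by $\delta$ and $e$. So the $\mathfrak g$-orbit of $o(\tau)$ is locally equivalent to $M$ and contains the nearby points of the curve.

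As $e$ commutes with $W$, we have $\mathfrak q(1)=W^+\oplus\tilde{\mathfrak u}^{\mathbb C}$ with $\tilde{\mathfrak u}=\exp(-\operatorname{ad}e)\mathfrak u$. From $eY=X$ and $[e,\delta]=-e$ it follows that $V\oplus\mathbb R\delta$ is a complement of $\tilde{\mathfrak u}$ in $V+\mathfrak g_0+\mathfrak g_1$. Therefore
$$\tilde{\mathfrak u}\cap(V+\mathfrak g_0)=\{A+\beta(A):A\in\mathfrak a\},$$
where $\mathfrak g_0=\mathfrak a\oplus\mathbb R\delta$, the subalgebra $\mathfrak a$ preserves $W^+$, and $\beta:\mathfrak a\to V$ is a cocycle.

Extend $V$ to the $\mathfrak g_0$-module $\tilde V=V\oplus\mathbb Rv_0$ by $[A,v_0]=\beta(A)$ and $[\delta,v_0]=-v_0$. Let $\mathfrak g_0\oplus W\oplus\tilde V$ act on $\tilde V^{\mathbb C}\times W$ as in 3.1, with $\sigma=0$. Then $\mathfrak l_{\le0}$ is transitive at $(v_0,0)$, with isotropy $\mathfrak q(1)\cap\mathfrak l_{\le0}$. This identifies the two spaces locally, and the curve becomes $\{(\lambda v_0,0)\}$.

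For non-real $\lambda$ near $1$, the $\mathfrak g$-orbit is swept out by applying $\mathfrak g_{\le0}$ to the curve. The translation $v_0$ is tangent to the curve, and $[\mathfrak g_{\le0},v_0]\subset\tilde V$. So $v_0$ is tangent to the whole orbit. At $(\lambda v_0,0)$ the pair $-\delta+(\operatorname{Re}\lambda)v_0$, $(\operatorname{Im}\lambda)v_0$ is then a pair as in 4.1, of weight $\frac12$. This contradicts the invariance of $c$. ∎

**10.2 Lemma.** *If $c=0$, then $M$ is a suspension.*

*Proof.* Here $\chi=0$, so $\mathfrak g^1=0$ by 5.1.iii. Hence $\mathfrak g_{-1/2}=Y$, $\mathfrak g_{1/2}=eY$, $\mathfrak g_1=\mathbb Re$ and $\dim\mathfrak g_{-1}\le1$. Let $\mathfrak g'$ be the centralizer of $e$ in $\mathfrak g_0$. By 4.1 and 4.3,
$$\mathfrak q'=\mathfrak l_{<0}\oplus\mathbb C\delta\oplus\mathfrak r,\qquad\mathfrak r\subset\mathfrak g'^{\mathbb C}.$$
The CR-algebra $(\mathfrak g',\mathfrak r)$ defines a hypersurface whose Levi form is the positive form on $Z^+$.

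If $\mathfrak g_{-1}\ne0$, there is an $\mathfrak{sl}_2$-triple $(e,H,f)$ in $\mathfrak p$ with $f\in\mathfrak g_{-1}$. The element $H-2\delta\in\mathfrak h$ is diagonalizable over $\mathbb R$ and therefore zero. So $\mathfrak g=\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak g'\oplus(\mathbb R^2\otimes Y)$, and by equivariance the bracket has the form in 3.2.

If $\mathfrak g_{-1}=0$, then $[ey,y']$ is symmetric in $y,y'$. The bracket $[e,[ey,y']]=[ey,ey']$ is both symmetric and skew, so it vanishes. Hence $\mathfrak{sl}(2,\mathbb R)$ acts by derivations on $\mathfrak g'\oplus(\mathbb R^2\otimes Y)$. Adjoining $f$ to $\mathfrak g$ and to $\mathfrak q'$ does not change the germ, and gives 3.2 with $\epsilon=0$.

In both cases $\theta\circ d$ is definite by 4.3, and $\mathfrak q=\exp(-i\operatorname{ad}e)\mathfrak q'$ has the required form. ∎

*Proof of Theorem II.* By 6.1, 7.1, 9.1, 10.1 and 10.2, $M$ is conical, cubic or a suspension. In the conical case the stated conditions express that the Levi form is semidefinite of rank $n-1$. In the cubic case the Levi kernel is $\mathcal S^{\mathbb C}\oplus\mathcal R$. So $\mathcal R=0$ and $\mathcal S=\mathbb Rx_1^2$, which forces $a=1$. The converse was shown in Section 3. ∎

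## 11. The final steps

*Proof of the Corollary.* If the Levi rank is $1$, then $M$ cannot be 2-nondegenerate, because $\Lambda$ would have dimension 2 inside a half-plane. So $M$ is 3-nondegenerate. By Theorem 2 of [KS], the tube over (d) is locally the only homogeneous hypersurface of that kind in $\mathbb C^4$.

If the Levi rank is $2$, Theorem II applies. The Siegel hypersurfaces have $\dim W\le1$. They give (a) and (b), because $|z|^2-2(\operatorname{Im}z)^2$ is pluriharmonic. It remains to examine the suspensions.

Let $\dim Y=1$. Then $\epsilon=0$ and $M$ has the form (3.3), where the metric with potential $\psi$ has a transitive algebra of homotheties. Constant curvature gives $\psi''=1$, $t^{-2}$ or $\cosh^{-2}t$ in a suitable coordinate with $t=\operatorname{Im}\zeta$. Otherwise the Killing fields in that algebra form a one-dimensional ideal $\mathbb R\partial_\zeta$. The homotheties are then affine, and $\psi''$ is a power or an exponential. This is (c).

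Let $\dim Y=2$, so that $M'$ is a curve. Then $\mathfrak g'\cap\ker\theta$ acts faithfully on $Y$ by skew operators. If $\epsilon=0$, then $\mathbb R^2\otimes Y$ lies in the kernel of the Killing form, and so it lies in $\mathfrak n$. Hence $d(Y,Y)$ spans a line acting trivially on $Y$, and (3.3) is the tube over the light cone in $\mathbb R^4$.

If $\epsilon\ne0$, then $\mathbb R^2\otimes Y$ generates a transitive simple algebra of dimension 8. It is $\mathfrak{su}(1,2)$ because $\theta\circ d$ is definite. This determines the CR-structure up to conjugation. The light cone tube is locally the smooth boundary of the symmetric domain of $SU(2,2)$, and $SU(1,2)$ has an open orbit in it with $\mathfrak p=\mathfrak{su}(1,1)$. So $M$ is again that tube, which belongs to (a). ∎

For $n=2$ the only suspension is (3.3) with $\psi=0$, the light cone tube. So Theorem II contains the theorem of Fels and Kaup.

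To finish Theorem I we show that the four weights occur. The cones of [FK] other than the light cone, and the twisted cubic surface, give tubes with trivial isotropy. Their weights are $\frac12$ and $\frac32$.

For the weight $0$ take (3.3) with non-spherical $M'$, for instance $\psi=(\operatorname{Im}\zeta)^3$. A dilation of $M$ could be chosen in $\mathfrak h_*\cap\mathfrak p_0$. It would induce a dilation of $M'$, and the Chern–Moser normal form would then make $M'$ spherical.

**11.1 Example.** Let $m\ge2$, and let $(\ ,\ )$ be a nondegenerate Hermitian form on $\mathbb C^{m+1}$ with exactly one negative eigenvalue. Consider
$$M=\{[z,z']\in\mathbb P^{2m+1}:\ (z',z')<0,\ \ (\operatorname{Re}(z,z'))^2=(z,z)(z',z')\}$$
near a point at which $z$ is a nonzero null vector. By Witt's theorem, $M$ is locally homogeneous under $SL(2,\mathbb R)\times SU(1,m)$. Its Levi form is
$$(dz,dz)+\frac{|(dz,z')+(dz',z)|^2}{2|(z',z')|}\qquad\text{on}\quad (dz,z)=0 .$$
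This is semidefinite of rank $m$. The Levi leaf consists of the points $[z,z'+b]$ of $M$ with $b\perp z$, and is a ball of dimension $m$.

The Siegel translations of the leaf come from the Heisenberg subgroup of $SU(1,m)$ fixing $z$. Its scalings come from a hyperbolic element $z\mapsto\lambda z$ combined with $(z,z')\mapsto(\lambda^{-1}z,\lambda z')$. They have $t=\lambda^2$ and multiply the function $(z,z)$ by $\lambda^{-2}$. Thus $c=-\frac12$.

The space $\mathfrak g_{-1}$ is spanned by one root vector from each factor, and $\theta$ is nonzero on both. Hence $\rho(e)\ne0$. The stabilizer of $L$ in $\mathfrak p$ is a subalgebra whose quotient by $\mathfrak h$ is a complex $U(m-1)$-submodule of $\mathbb C\oplus\mathbb C^{m-1}$. If this quotient were nonzero, the stabilizer would contain $e$, which is impossible. So $M$ is 2-nondegenerate, with $\dim Y=1$.

Suppose that $M$ has a dilation. Then $\mathfrak{hol}(M,o)$ is isomorphic to its graded algebra $\mathfrak G$. If $\mathfrak G$ is semisimple, then $\mathfrak G^0$ is reductive and transitive on the ball, so it contains $\mathfrak{su}(1,m)$. Otherwise, by 5.1.i, the Levi factor is the sum of an ideal of degree $0$ and at most one $\mathfrak{sl}(2,\mathbb R)$. Again $\mathfrak G^0$ contains $\mathfrak{su}(1,m)$. But $\dim U=2m$, and for $m\ge2$ the algebra $\mathfrak{sl}(m+1,\mathbb C)$ has no nontrivial symplectic representation of that dimension.

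So $M$ has no dilation and has weight $-\frac12$. Together with 6.1, 7.1, 9.1 and 10.1 this completes the proof of Theorem I. ∎
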